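\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
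\DeclareMathOperator{\Pic}{Pic}

\title[Canonical bundle formula for non-effective boundaries]{On the generalized canonical bundle formula for non-effective boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the generalized canonical bundle formula, with arbitrary nef part, for a class of boundaries whose negative part can have any Kodaira dimension on the generic fiber. We show that none of our hypotheses can be removed. In particular, the formula fails under the classical rank one condition, already for projective threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical canonical bundle formula \cite{Kaw98,Amb04,FG14} allows boundaries with negative coefficients. It asks only that the round-up of the negative part have one section on the generic fiber. Filipazzi \cite{Fil20} extended the formula to the generalized pairs of Birkar and Zhang \cite{BZ16}, but, for an arbitrary nef part, his theorem requires the boundary to be generically effective. This paper studies how far that requirement can be relaxed.

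Let $(X',B'+M')$ be a generalized sub-pair with real coefficients and data $X\to X'\to V$ and $M$. We call a contraction $f\colon X'\to Z$ over $V$ a \emph{generalized Calabi--Yau fibration} if $K_{X'}+B'+M'\sim_{\R,f}0$ and $(X',B'+M')$ is generalized sub-log canonical over the generic point of $Z$. We denote its moduli b-divisor by $\bM_Z$. We take $X$ to be a log resolution, and write $K_X+B+M$ for the pullback of $K_{X'}+B'+M'$. On the geometric generic fiber $F$ of $X\to Z$ we write
\[
B_F=B_F^+-N,
\]
where $B_F^+$ and $N$ are effective and have no common components.

\begin{theorem}[{\cite[Theorem 1.4]{Fil20}, \cite[Theorem 11.4.4]{CHLX}}]\label{effective}
Let $f$ be a generalized Calabi--Yau fibration. If $B'$ is effective over the generic point of $Z$, then $\bM_Z$ is $\R$-Cartier and b-nef over $V$.
\end{theorem}

Filipazzi proved the projective case with rational coefficients, and Filipazzi and Svaldi the relative one \cite[Theorem 2.20]{FS23}. Arbitrary real coefficients are due to Chen, Han, Liu and Xie; see also \cite[Theorem 1.3]{Has26}. Their version \cite[\S 11]{CHLX} assumes only that $N$ has numerical dimension $\kappa_\sigma(N)=0$. Analytic and numerical variants appear in \cite{HP24,Has26,Zha26}. Larger negative parts have been treated only under restrictions on $M$, as in \cite{Cha21} and in the following result.

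\begin{theorem}[{\cite[Theorem 4.12]{Fil20}}]\label{semiample}
Let $f$ be a generalized Calabi--Yau fibration of projective varieties, with rational coefficients. If $M$ is semi-ample over $Z$ and $h^0(F,\lceil N\rceil)=1$, then $\bM_Z$ is $\Q$-Cartier and b-nef.
\end{theorem}

The equality $h^0(F,\lceil N\rceil)=1$ is the usual \emph{rank one condition} $\rk f_*\cO_{X'}(\lceil\mathbf{A}^*\rceil)=1$. Our main result puts no restriction on $M$, and allows $N$ to have any Kodaira dimension.

\begin{theorem}\label{main}
Let $f$ be a generalized Calabi--Yau fibration. Assume that:
\begin{itemize}
\item[(i)] $h^0(F,\lceil(1+\epsilon)N\rceil)=1$ for some $\epsilon>0$;
\item[(ii)] $N$ is abundant, that is, $\kappa(N)=\kappa_\sigma(N)$; and
\item[(iii)] either $\kappa(N)\leq1$, or every log canonical place of $(F,B_F)$ dominates the base of the Iitaka fibration of $N$.
\end{itemize}
Then $\bM_Z$ is $\R$-Cartier and b-nef over $V$. It is $\Q$-Cartier if the data are rational.
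\end{theorem}

All three conditions hold when $\kappa_\sigma(N)=0$, so the statement contains Theorem \ref{effective} and its extension in \cite{CHLX}. Condition (i) is exactly the rank one condition if no component of $N$ has integral coefficient. Condition (iii) is empty if $(F,B_F)$ is sub-klt. Remark \ref{new} gives a simple fiber to which Theorem \ref{main} applies and the earlier results do not.

Recent preprints on abundance make (ii) automatic when the fiber is sub-klt and not uniruled. The next statement is the only one in this paper that depends on them.

\begin{corollary}\label{nonuniruled}
Assume the main theorems of \cite{OAa,OAb,OAc}. Let $f$ be a generalized Calabi--Yau fibration with rational coefficients, such that $(F,B_F)$ is sub-klt and $K_F+B_F^+$ is pseudo-effective. Then condition \textup{(i)} alone implies that $\bM_Z$ is $\Q$-Cartier and b-nef over $V$.
\end{corollary}

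The statement one would most like to have is the common generalization of Theorems \ref{effective} and \ref{semiample}: that the rank one condition suffices for every nef $M$. This is the canonical bundle formula for all generalized lc-trivial fibrations in the sense of \cite[Definition 2.19]{FS23}. We show that it is false, and that each hypothesis of Theorem \ref{main} is needed.

\begin{theorem}\label{sharp}
In each of the following cases there is a generalized Calabi--Yau fibration of projective varieties, with rational coefficients, whose moduli b-divisor is not b-nef.
\begin{enumerate}
\item The rank one condition, \textup{(ii)} and \textup{(iii)} hold. Here $F$ is a rational surface, $(F,B_F)$ is sub-klt, $Z=\PP^1$ and $\deg\bM_Z=-\frac12$.
\item Conditions \textup{(i)} and \textup{(iii)} hold. Here $\dim F=\dim Z=2$, $B_F^+=0$ and $\kappa(N)=0$.
\item Conditions \textup{(i)} and \textup{(ii)} hold.
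\end{enumerate}
\end{theorem}

By (2), the hypothesis $\kappa_\sigma(N)=0$ cannot be weakened to $\kappa(N)=0$, which is the setting of the formula of Fujino and Mori \cite{FM00}. In fact, up to a multiple, every big divisor is a moduli part in that setting.

\begin{theorem}\label{universal}
Let $D$ be a big divisor on a smooth projective variety $Z$. There are a smooth contraction $f\colon X\to Z$, a nef divisor $M$ and a divisor $B\leq0$ on $X$ with $K_X+B+M\sim_f0$, such that $\kappa(N)=0$ and $\bM_Z\sim m\overline D$ for some integer $m>0$.
\end{theorem}

To prove Theorem \ref{main}, we factor $f$ through the Iitaka fibration of $N$. Theorem \ref{effective} handles the first map. On its base, the room left by $\epsilon$ in (i) lets us move an ample divisor from the boundary to the nef part while keeping the rank one condition. The use of towers, of limits, and of general members of the nef part follows \cite{Fil20}. The counterexamples are families of projective bundles modeled on Serre's ruled surface \cite[Example 1.7]{DPS94}.

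Sections 2 and 3 collect formal properties of moduli b-divisors and treat ample nef parts. Section 4 proves Theorem \ref{main} and Corollary \ref{nonuniruled}. The last two sections contain the counterexamples.

\section{Some notions about moduli b-divisors}

We work over $\C$. Total spaces and bases of fibrations are normal and projective over a fixed quasi-projective variety $V$. The words nef and ample are meant over $V$. A b-divisor is \emph{b-nef} if it is the Cartier closure $\overline D$ of a nef $\R$-Cartier divisor $D$ on some model. We write $D=D^+-D^-$ for the decomposition of a divisor into its positive and negative parts. For $\kappa_\sigma$ and $N_\sigma$ we refer to \cite{Nak04}. The algebraic closure of a function field over $\C$ is abstractly isomorphic to $\C$, so results on complex projective varieties apply to geometric generic fibers.

\begin{defn}
A \emph{triple} $(f,B,L)$ consists of a contraction $f\colon X\to Z$ with $X$ smooth, an $\R$-divisor $B$ such that $(X,B)$ is sub-log canonical over the generic point of $Z$, and an $\R$-Cartier divisor $L$ on $Z$, such that the \emph{nef part} $M=f^*L-K_X-B$ is nef.
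\end{defn}

A divisorial valuation is a positive multiple $w=c\ord_T$ of the order along a prime divisor $T$ over $X$. We let $a_B(w)$ be $c$ times the log discrepancy of $T$ with respect to $(X,B)$. The restriction of $w$ to $\C(Z)$ is divisorial or trivial. In the second case $w$ is \emph{horizontal}. For a divisorial valuation $v$ of $\C(Z)$, set
\begin{equation}\label{min}
a_B^Z(v)=\min\{a_B(w)\mid w|_{\C(Z)}=v\}.
\end{equation}
For $v=\ord_P$, this is the log canonical threshold of the pullback of $P$ over the generic point of $P$. It is computed on a log resolution, so the minimum can be taken over a finite set that depends only on $P$ and on a divisor containing $\Supp B$. The boundary and moduli b-divisors are
\[
\bB_Z=\sum_P\bigl(1-a_B^Z(\ord_P)\bigr)P,\qquad \bM_Z=\overline L-\bK_Z-\bB_Z.
\]
Their traces on a model $Z_0$ are denoted by $B_{Z_0}$ and $M_{Z_0}$.

A generalized Calabi--Yau fibration gives a triple on its log resolution, and these are its usual b-divisors. Adding a divisor to $L$ and its pullback to $B$ does not change $\bM_Z$. For this reason we impose no bound on the vertical coefficients of $B$.

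\begin{remark}\label{smooth}
Suppose that $Z$ is smooth, $(X,\Supp B^+)$ is log smooth over $Z$, and $\Supp B^-$ contains no fiber. Then the threshold over every prime divisor of $Z$ is $1$. These assumptions are stable under base change to any smooth model of $Z$. Hence $\bM_Z=\overline{L-K_Z}$.
\end{remark}

\begin{lemma}[{cf. \cite[Lemma 5.1]{Fil20}}]\label{tower}
Let $(f,B,L)$ be a triple, and let $f=h\circ g$ for contractions $g\colon X\to Y$ and $h\colon Y\to Z$. Assume that the moduli b-divisor of $(g,B,h^*L)$ is b-nef and descends to a smooth model $Y_1\to Y$. Then $(Y_1\to Z,B_{Y_1},L)$ is a triple with the same moduli b-divisor as $(f,B,L)$.
\end{lemma}

\begin{proof}
Descent means that $a_{B_{Y_1}}=a_B^Y$. By \eqref{min}, this function is non-negative on valuations horizontal over $Z$. A valuation that is non-trivial on $\C(Z)$ is non-trivial on $\C(Y)$. Thus the minimum defining $a_B^Z$ can be taken in two steps.
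\end{proof}

\begin{lemma}\label{sections}
Let $X\to Z$ be a contraction with $X$ smooth, and let $(X,B)$ be sub-log canonical over the generic point of $Z$. For $\phi\in\C(X)^*$, consider the condition
\begin{equation}\label{pole}
w(\phi)\geq0\quad\text{or}\quad a_B(w)+w(\phi)>0.
\end{equation}
Then $\phi$ is a section of $\lceil B^-\rceil$ on the generic fiber if and only if \eqref{pole} holds for every horizontal prime divisor on $X$. If $B$ has simple normal crossing support, it then holds for every horizontal divisorial valuation.
\end{lemma}

\begin{proof}
A positive integer $n$ satisfies $n\leq\lceil\max\{-b,0\}\rceil$ if and only if $n<1-b$. This gives the first assertion. For the second, let $\Pi$ be the horizontal polar divisor of $\phi$. It is supported on $B$, and the horizontal coefficients of $B+(1+\delta)\Pi$ are at most $1$ for $0<\delta\ll1$. Hence $a_B(w)\geq(1+\delta)w(\Pi)\geq-(1+\delta)w(\phi)$ for every horizontal $w$.
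\end{proof}

In particular, $\rk f_*\cO_X(\lceil\mathbf A^*(X,B)\rceil)$ lies between $1$ and $h^0(F,\lceil B_F^-\rceil)$, and equals the latter on a log smooth model.

The next lemma is a variant of arguments in \cite[Theorem 4.13]{Fil20} and \cite{ACSS}.

\begin{lemma}\label{uniform}
Fix a contraction $f\colon X\to Z$ with $X$ smooth, and a reduced divisor $D$ on $X$. There are a smooth model $Z_0\to Z$ and a divisor $\Sigma$ on $Z_0$ such that every triple $(f,B,L)$ with $\Supp B\subset D$ satisfies $\Supp B_{Z_0}\subset\Sigma$ and $\bM_Z\geq\overline{M_{Z_0}}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{ADK13} and \cite[Proposition 4.4]{AK00}, $f$ has an equidimensional toroidal birational model $f_0\colon(X_0,D_0)\to(Z_0,\Sigma)$ with $Z_0$ smooth, such that $D_0$ contains the preimage of $D$ and the exceptional divisors of $X_0\to X$.

We first check that
\begin{equation}\label{logsmooth}
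a_{D_0}(w)\geq a_\Sigma(w|_{\C(Z)})
\end{equation}
if $w=\ord_T$ restricts to $m\ord_P$ with $m>0$. As $f_0$ is log smooth, a local generator of $K_{X_0}+D_0$ has the form $f_0^*\omega\wedge\eta$, where $\omega$ generates $K_{Z_0}+\Sigma$ and $\eta$ is a logarithmic form. Let $t$ be a uniformizer at $P$ and $a=a_\Sigma(\ord_P)$. Then $t^{-a}\omega$ is logarithmic along $P$. So $t^{-a}f_0^*\omega\wedge\eta$ has at most a simple pole along $T$, which is \eqref{logsmooth}.

Let $B_0$ be the crepant boundary on $X_0$. It is supported on $D_0$. We must show that $a_B^Z\geq a_{B_{Z_0}}$. This inequality is unaffected by adding to $B_0$ the pullback of a divisor supported on $\Sigma$. So we may assume that $a_B^Z$ vanishes on the components of $\Sigma$. Every vertical component of $D_0$ dominates one of them, by equidimensionality. Therefore $B_0\leq D_0$, and \eqref{logsmooth} gives $a_B^Z\geq a_\Sigma$.

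If $P\not\subset\Sigma$ is a prime divisor on $Z_0$, no component of $f_0^{-1}(P)$ lies in $D_0$. So $a_B^Z(\ord_P)\leq1$, and equality holds. Thus $B_{Z_0}=\Sigma$, and the lemma follows.
\end{proof}

\begin{lemma}\label{limit}
Let $(f,B_i,L_i)$ be triples converging to a triple $(f,B,L)$ inside finite-dimensional spaces of divisors. If their moduli b-divisors $\bM_Z^i$ are b-nef, then so is $\bM_Z$.
\end{lemma}

\begin{proof}
Choose one model $Z_0$ for all the triples, as in Lemma \ref{uniform}. The negativity lemma gives $\bM^i_Z\leq\overline{M^i_{Z_0}}$. So equality holds, and $M^i_{Z_0}$ is nef. By \eqref{min}, $\bM_Z^i$ converges to $\bM_Z$ coefficientwise. The traces on $Z_0$ are supported on a fixed divisor. Hence $\bM_Z=\overline{M_{Z_0}}$, and $M_{Z_0}$ is nef.
\end{proof}

\section{The case of ample nef part}

We use the classical formula in the following form \cite[Theorem 3.6]{FG14}: if a triple has rational coefficients, satisfies the rank one condition, and has $M\sim_\Q0$, then $\bM_Z$ is b-nef. The next proposition extends the ample case of Theorem \ref{semiample} to real coefficients and to the relative setting. Its proof uses the idea of \cite[Remark 4.8]{Fil20}.

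\begin{proposition}\label{ample}
Let $(f,B,L)$ be a triple with ample nef part and $h^0(F,\lceil B_F^-\rceil)=1$. Then $\bM_Z$ is b-nef.
\end{proposition}

\begin{proof}
Consider the divisors supported on $B$ that are at least $-\lceil B^-\rceil$ and are sub-log canonical over the generic point of $Z$. They form a rational polyhedron containing $B$. Ampleness is an open condition, so by Lemma \ref{limit} we may assume that $B$ and $L$ are rational. After adding to $L$ a pullback from $V$, we may assume that $M$ is ample in the absolute sense. Let $Z_0$ be as in Lemma \ref{uniform}.

Fix a prime divisor $P$ over $Z$. Let $m\Delta$ be a general member of $|mM|$, for $m$ large and divisible. By Bertini's theorem on a log resolution of $B$ and of the preimage of $P$, the sub-pair $(X,B+\Delta)$ is sub-log canonical over the generic point of $Z$, and has the same threshold over $P$ as $(X,B)$. The classical formula applies to $(f,B+\Delta,L)$. Its moduli b-divisor $\bM^\Delta$ is thus b-nef, and $\bM^\Delta\leq\bM_Z$ with equality along $P$. By the negativity lemma and Lemma \ref{uniform},
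\[
\bM^\Delta\leq\overline{M^\Delta_{Z_0}}\leq\overline{M_{Z_0}}\leq\bM_Z.
\]
Since $P$ is arbitrary, $\bM_Z=\overline{M_{Z_0}}$.

Let $C\subset Z_0$ be a curve contracted in $V$. Choose $P$ whose center is a closed point $z\in C$, and take $\Delta$ as above. Let $\pi\colon Z_1\to Z_0$ be a model on which $P$ is a divisor and $\bM^\Delta$ descends. Then $E=\pi^*M_{Z_0}-M^\Delta_{Z_1}$ is effective and does not contain $P$, and $-E$ is $\pi$-nef. By \cite[Lemma 3.39(2)]{KM98}, $E$ is disjoint from $\pi^{-1}(z)$. A curve $C_1$ dominating $C$ is therefore not contained in $E$. Hence $\pi^*M_{Z_0}\cdot C_1\geq0$.
\end{proof}

\section{The case of abundant negative part}

The following reduction is the main step. It does not involve abundance.

\begin{theorem}\label{reduction}
Let $(f,B,L)$ be a triple, and let $f=h\circ g$ for contractions $g\colon X\to Y$ and $h\colon Y\to Z$. Let $A$ be an effective Cartier divisor on $Y$ that is big over $Z$. Assume that:
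\begin{itemize}
\item[(a)] the moduli b-divisor of $(g,B,h^*L)$ is b-nef;
\item[(b)] $h^0(F,\lceil(B-\delta g^*A)_F^-\rceil)=1$ for some $\delta>0$; and
\item[(c)] either $\dim Y-\dim Z\leq1$, or every log canonical place of $(X,B)$ that dominates $Z$ also dominates $Y$.
\end{itemize}
Then $\bM_Z$ is b-nef.
\end{theorem}

\begin{proof}
Choose a smooth model $Y_1\to Y$ on which $\bM_Y$ descends, such that $B_{Y_1}$ and the pullback $A_1$ of $A$ are supported on a simple normal crossing divisor. By Lemma \ref{tower}, it suffices to treat the triple $(Y_1\to Z,B_{Y_1},L)$. Let $Y_\eta$ be its generic fiber, and set $\Gamma=B_{Y_1}-\delta A_1$.

We claim that $h^0(Y_\eta,\lceil\Gamma^-\rceil)=1$. Let $\phi\in\C(Y)^*$ be a section. Let $T$ be a prime divisor on $X$, horizontal over $Z$, along which $\phi$ has a pole. Then $w=\ord_T$ restricts to a divisorial valuation $u$ of $\C(Y)$, horizontal over $Z$. By \eqref{min} and Lemma \ref{sections},
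\[
a_{B-\delta g^*A}(w)+w(\phi)\geq a_{B_{Y_1}}(u)+\delta u(A_1)+u(\phi)=a_\Gamma(u)+u(\phi)>0.
\]
By Lemma \ref{sections} and (b), $\phi\in\C(Z)$. This proves the claim.

By Kodaira's lemma on $Y_\eta$, there is an ample $\Q$-divisor $H$ on $Y_1$ such that
\[
H|_{Y_\eta}=A_1|_{Y_\eta}-R,\qquad R\geq0.
\]
If $\dim Y_\eta\leq1$, we choose $R$ disjoint from $\Supp B_{Y_1}$. Otherwise, (c) and \eqref{min} show that $(Y_1,B_{Y_1})$ is sub-klt over the generic point of $Z$. In both cases $(Y_1\to Z,B_{Y_1}-tH,L)$ is a triple for $0<t\ll1$. Its nef part $M_{Y_1}+tH$ is ample. On $Y_\eta$ we have $B_{Y_1}-tH\geq\Gamma$, so the claim allows us to apply Proposition \ref{ample}. We conclude by Lemma \ref{limit}, letting $t\to0$.
\end{proof}

\begin{remark}
Take $Y=X$, and let $A$ be the support of the fractional part of $B$. We see that the rank one condition alone suffices if $(F,B_F)$ is sub-klt and $\{B_F\}$ is big.
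\end{remark}

To verify (a), we need two known facts. The first is the version of Theorem \ref{effective} in \cite{CHLX}. We recall why the two versions are equivalent.

\begin{lemma}\label{zero}
Let $(f,B,L)$ be a triple such that $B$ has simple normal crossing support and $\kappa_\sigma(B_F^-)=0$. Then $\bM_Z$ is b-nef.
\end{lemma}

\begin{proof}
Put $N=B_F^-$. Then $N=N_\sigma(N)$ by \cite[V.1.12]{Nak04}. Hence, for a sufficiently small ample $\Q$-divisor $H$ on $X$, every component of $N$ occurs in $N_\sigma(N+H_F)$. Let $\Gamma$ be the horizontal part of $B^+$. Over $Z$, the divisor $\Gamma+M+H$ is $\R$-linearly equivalent to a klt boundary, and $K_X+\Gamma+M+H$ restricts to the big class $N+H_F$ on $F$. By \cite[Theorem 1.2]{BCHM}, it has a minimal model $f''\colon X''\to Z$. The map $X\dashrightarrow X''$ contracts every horizontal component of $B^-$.

The pushforwards satisfy $K_{X''}+B''+M''=(f'')^*L$. So $(X'',B''+M'')$ is crepant to $(X,B+M)$, and Theorem \ref{effective} applies to it.
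\end{proof}

\begin{lemma}\label{nakayama}
Let $g\colon W\to S$ be a contraction of smooth projective varieties, with geometric generic fiber $G$. Let $(W,\Delta)$ be log canonical, and let $D$ be an $\R$-divisor such that $D-(K_W+\Delta)$ is nef. If $cD\geq g^*A$ for some $c>0$ and some effective big divisor $A$, then
\[
\kappa_\sigma(D)\geq\kappa_\sigma(D|_G)+\dim S.
\]
\end{lemma}

\begin{proof}
Nakayama's inequality \cite[V.4.1]{Nak04}, in the corrected form \cite[(3.3)]{Fuj20}, states that $\kappa_\sigma(D_1+g^*Q)\geq\kappa_\sigma(D_1|_G)+\kappa(Q)$ whenever $D_1-(K_{W/S}+\Delta)$ is nef. Take $D_1=D-g^*K_S$ and $Q=K_S+mA$ with $m\gg0$. Then $Q$ is big, and $D_1+g^*Q\leq(1+mc)D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work with the triple on the log resolution $X$. Consider the rational functions on $X$ whose horizontal poles lie in $\Supp B^-$. They generate a field of transcendence degree $k=\kappa(N)$ over $\C(Z)$. Choose a transcendence basis $\phi_1,\dots,\phi_k$ among these functions. Let $Y\to Z$ be a smooth model of the algebraic closure of this field in $\C(X)$, on which every $\phi_i$ is a morphism to $\PP^1$. Then $X\dashrightarrow Y$ induces the Iitaka fibration of $N$. The sum $A$ of the polar divisors of the $\phi_i$ on $Y$ is big over $Z$.

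Let $\mu\colon\tilde X\to X$ be a log resolution of $(X,B)$ with a morphism $g\colon\tilde X\to Y$. Let $\tilde B$ be the crepant boundary, and $\tilde F$ the geometric generic fiber over $Z$. By construction,
\begin{equation}\label{dominate}
(g^*A)|_{\tilde F}\leq c\,\mu^*N
\end{equation}
for some $c>0$. We check the hypotheses of Theorem \ref{reduction} on $\tilde X$.

Condition (c) is (iii). By \eqref{dominate}, the pushforward of $\lceil(\tilde B-\delta g^*A)^-_{\tilde F}\rceil$ to $F$ is at most $\lceil(1+c\delta)N\rceil$. So (i) gives (b), with $\delta=\epsilon/c$.

For (a), let $\Delta$ be the sum of the strict transform of $B_F^+$ and the reduced exceptional divisor of $\tilde F\to F$. As $(F,B_F^+)$ is log canonical,
\[
\tilde N:=\Delta-\tilde B_{\tilde F}=\mu^*N+E
\]
with $E$ effective and exceptional. Thus $\kappa_\sigma(\tilde N)=\kappa_\sigma(N)=k$, by (ii). Moreover, $\tilde N-(K_{\tilde F}+\Delta)\sim_\R\mu^*M_F$ is nef. Let $G$ be the geometric generic fiber of $g$. Lemma \ref{nakayama} and \eqref{dominate} give $k\geq\kappa_\sigma(\tilde N|_G)+k$. Since $0\leq\tilde B^-_{\tilde F}\leq\tilde N$, we get $\kappa_\sigma(\tilde B_G^-)=0$. Now (a) follows from Lemma \ref{zero}.

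Hence $\bM_Z$ is b-nef. For rational data the thresholds \eqref{min} are rational, so $\bM_Z$ is $\Q$-Cartier.
\end{proof}

\begin{remark}\label{new}
Let $\pi\colon F\to E$ be Serre's surface, the projectivization of the non-split extension of $\cO_E$ by itself on an elliptic curve. Take $B_F=\frac12\pi^*(p-q)$ with $p\neq q$. Then $M_F=-(K_F+B_F)$ is nef, but it is neither abundant nor hermitian semipositive \cite[Example 1.7]{DPS94}. The negative part of the boundary has Kodaira dimension $1$ on every log resolution. Conditions (i)--(iii) hold, because $N=\frac12\pi^*q$ is semi-ample and $h^0(E,q)=1$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{nonuniruled}]
We use three statements about projective pairs with rational coefficients. Pseudo-effective generalized log canonical pairs have minimal models \cite{OAb}. Nef log canonical divisors of log canonical pairs are semi-ample \cite{OAa}. Finally, if $(W,\Delta)$ is klt, $K_W+\Delta$ is pseudo-effective, and $M$ and $K_W+\Delta+M$ are nef, then the latter is numerically equivalent to a semi-ample divisor \cite{OAc}. We deduce (ii), following the method of \cite{LP20}.

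Put $\Delta=B_F^+$. The first two statements give $K_F+\Delta\sim_\Q D_0\geq0$. Fix an integer $t\gg0$. A $(K_F+\Delta+tM_F)$-MMP with scaling of an ample divisor terminates, because a minimal model exists \cite[Theorem 4.1]{HL22}. Its steps are $M_F$-trivial, by the bound on the length of extremal rays. So the third statement applies to its output, and $K_F+\Delta+tM_F\equiv D_1$ for an effective abundant $\Q$-divisor $D_1$. Then $N\equiv N_1:=\frac1tD_1+(1-\frac1t)D_0$. The divisor $N_1$ is abundant, since
\[
\kappa(N_1)\geq\kappa(D_1)=\kappa_\sigma(N+(t-1)M_F)\geq\kappa_\sigma(N_1).
\]

Let $\mu\colon\tilde F\to F$ be a log resolution on which the Iitaka fibration $g\colon\tilde F\to S$ of $N_1$ is a morphism, with $S$ smooth. As in the previous proof, Lemma \ref{nakayama} gives $\kappa_\sigma(\mu^*N_1|_G)=0$. Hence $\mu^*N|_G=\mu^*N_1|_G$, as both equal $N_\sigma$ of their class. The sequence $\Pic^0(S)\to\Pic^0(\tilde F)\to\Pic^0(G)$ is exact up to torsion. Therefore $\mu^*N\sim_\Q\mu^*N_1+g^*P$ with $P\equiv0$. A multiple of $\mu^*N_1$ dominates the pullback of a big divisor on $S$. So $\kappa(N)\geq\dim S=\kappa_\sigma(N)$.
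\end{proof}

\section{The rank one condition is not sufficient}

From now on $V$ is a point, unless stated otherwise. Projective bundles parametrize quotients. We identify line bundles with divisor classes, and omit evident pullbacks.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $C$ be a curve of genus $2$, with hyperelliptic involution $\iota$. Let $Z=\PP^1$ and $h=\cO_Z(1)$. Identify $H^0(Z,h)$ with the dual of $H^1(C,\cO_C)$. The identity element of $H^1(C,\cO_C)\otimes H^0(Z,h)$ defines an extension
\[
0\to\cO(h)\to\cV\to\cO\to0
\]
on $C\times Z$. Linearize the subbundle trivially, and the quotient by the sign character. Since $\iota$ acts by $-1$ on $H^1(C,\cO_C)$, the extension class is invariant. So $\iota$ lifts to an involution of $\cV$.

Let $W=\PP(\cV)$, with tautological class $\xi$, and let $\Sigma=\PP(\cO)\subset W$. The class $\xi$ is nef, since $\cV$ is an extension of nef line bundles. We have
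\[
\Sigma\sim\xi-h,\qquad K_{W/Z}\sim-2\xi+h+K_C.
\]
Pushing forward along $p\colon C\times Z\to Z$ gives an exact sequence
\[
0\to H^0(K_C)\otimes\cO_Z(1)\to p_*\cV(K_C)\to H^0(K_C)\otimes\cO_Z\to H^1(K_C)\otimes\cO_Z(1).
\]
By Serre duality, the last map is the evaluation $\cO_Z^{\oplus2}\to\cO_Z(1)$. The involution acts by $-1$ on the first term and by $+1$ on the third. Therefore
\begin{equation}\label{invariant}
\bigl(p_*\cV(K_C)\bigr)^\iota\cong\cO_Z(-1).
\end{equation}
This gives an invariant section of $\xi+K_C+h$. Let $T\subset W$ be its divisor. As $z$ runs through $Z$, the restriction of $T$ to $\Sigma_z\cong C$ runs through the canonical pencil. In particular, $T$ contains neither $\Sigma$ nor a fiber of $W\to Z$.

Set $B_W=\frac12\Sigma-T$ and $L=K_Z-\frac12h$. Then
\[
K_W+B_W+\tfrac52\xi\sim_\Q L.
\]
The sub-pair $(W,B_W)$ is sub-klt, and its threshold over every point of $Z$ is $1$, by Remark \ref{smooth}.

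Let $q\colon W\to X'=W/\iota$ be the quotient, and $f\colon X'\to Z$ the induced contraction. Over a Weierstrass point, $\iota$ acts on $\cV$ with eigenvalues $1$ and $-1$. So it has finitely many fixed points on each $W_z$, and $q$ is \'etale in codimension $1$. Write $\Sigma=q^*\Sigma'$ and $T=q^*T'$. Put
\[
B'=\tfrac12\Sigma'-T',\qquad M'=f^*L-K_{X'}-B'.
\]
The variety $X'$ is $\Q$-factorial, and $M'$ is nef because $q^*M'\sim_\Q\frac52\xi$. We take the pullback of $M'$ as nef part. By \cite[Proposition 5.20]{KM98}, $(X',B')$ is sub-klt and all its thresholds over $Z$ equal $1$. Hence $\deg\bM_Z=-\frac12$.

It remains to examine the geometric generic fiber $F'$ of $f$, and a log resolution $\mu\colon F\to F'$. The surface $F'$ is ruled over $C/\iota$, so it is rational. We have $\mu_*\lceil N\rceil=T'|_{F'}$, and $h^0(F',T')=1$ by \eqref{invariant}. Thus the rank one condition holds.

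The singular points of $F'$ are of type $A_1$. Those on $\Sigma'$ do not lie on $T'$, because a general canonical divisor of $C$ contains no Weierstrass point. So $(F',\frac12\Sigma')$ is canonical along $T'$, and $N\geq\mu^*T'$. On a fiber of $W$, the class $\xi+K_C$ of $T$ is nef with square $4$. Therefore $N$ is big, and (ii) holds. Condition (iii) is empty.
\end{proof}

\begin{remark}
If $V$ is allowed to have positive dimension, there is an easier example, with one-dimensional fibers. Let $Z=C^{(2)}\to V=\Pic^2(C)$, and let $U\subset X=C\times Z$ be the universal divisor. Let $H\subset Z$ be the curve of divisors containing a fixed point. Then $M=U-K_C-H$ is numerically trivial over $V$, and $B=-U$ satisfies the rank one condition. By Remark \ref{smooth}, $\bM_Z=-\overline H$. It has degree $-1$ on the canonical pencil, which is contracted in $V$.
\end{remark}

\section{The case of Kodaira dimension zero}

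The next construction rests on the well-known fact that the universal vector extension of an abelian variety has only constant regular functions in characteristic zero; see \cite{Bri09}.

\begin{lemma}\label{construction}
Let $0\to\cL\to\cE\to\cQ\to0$ be an exact sequence of vector bundles on a smooth projective variety $Z$, with $\rk\cL=1$ and $\rk\cQ=r$. Assume that there is an injective map of sheaves $\theta\colon\cQ\to\cL^{\oplus r}$, and that $\cE\otimes\cH^{-1}$ is nef for a line bundle $\cH$. Then there are a smooth contraction $f\colon X\to Z$ of relative dimension $2r$ and a divisor $\Sigma\subset X$, smooth over $Z$, such that $\xi=\Sigma+\cL$ satisfies
\[
\xi-\cH\text{ is nef},\qquad K_{X/Z}\sim-(r+1)\xi+\det\cE,\qquad\kappa(\Sigma_F)=0.
\]
\end{lemma}

\begin{proof}
Let $A$ be an abelian variety of dimension $r$, and $e_1,\dots,e_r$ a basis of $U=H^1(A,\cO_A)$. For $t\in\C$, let $\cV_t$ be the extension of $\cQ$ by $\cL$ on $A\times Z$ with class
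\[
[\cE]+t\sum_ie_i\otimes\theta_i\ \in\ H^1(Z,\cQ^\vee\otimes\cL)\oplus\bigl(U\otimes H^0(Z,\cQ^\vee\otimes\cL)\bigr).
\]
These bundles form an algebraic family, and $\cV_0\otimes\cH^{-1}$ is nef. By \cite[Proposition 1.4.14]{Laz04}, $\cV_t\otimes\cH^{-1}$ is nef for very general $t$. Fix such a $t\neq0$. Set $X=\PP(\cV_t)$ and $\Sigma=\PP(\cQ)$. Then $\xi$ is the tautological class, and the first two assertions follow.

Over the geometric generic point of $Z$, the class $[\cE]$ vanishes and $\theta$ is an isomorphism. So, after extending scalars, $\cV_t$ restricts to the universal extension
\[
0\to\cO_A\to\cV\to U\otimes\cO_A\to0.
\]
For $j\geq1$, consider $0\to S^{j-1}\cV\to S^j\cV\to S^jU\otimes\cO_A\to0$. The composition
\[
S^jU\to H^1(A,S^{j-1}\cV)\to U\otimes S^{j-1}U
\]
sends a polynomial $P$ to $\sum_i e_i\otimes\partial P/\partial e_i$, so it is injective. Hence $H^0(S^j\cV)=H^0(S^{j-1}\cV)$. By induction, $h^0(F,j\Sigma_F)=h^0(A,S^j\cV)=1$ for all $j\geq0$.
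\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $p\in\PP^2$. Since $H^2(\PP^2,\cO)=0$, Serre's construction gives a locally free extension
\[
0\to\cO(1)\to\cE_0\to\mathcal I_p(1)\to0.
\]
It is globally generated, because the outer terms are and $H^1(\PP^2,\cO(1))=0$. Let $Z$ be the blow-up of $p$, with exceptional curve $e$ and line class $\ell$. The pullback $\cE$ of $\cE_0$ is nef, and fits in an exact sequence
\[
0\to\cO_Z(\ell+e)\to\cE\to\cO_Z(\ell-e)\to0.
\]
The section of $\cO_Z(2e)$ defines $\theta$, so Lemma \ref{construction} applies with $\cH=\cO_Z$. Set $B=-\Sigma$ and $M=3\xi$. Then
\[
K_{X/Z}+B+M\sim(\xi-\Sigma)+2\ell\sim3\ell+e.
\]
By Remark \ref{smooth}, $\bM_Z\sim\overline{3\ell+e}$, which has degree $-1$ on $e$. As $\kappa(N)=0$, conditions (i) and (iii) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Let $X_1\to Z$, $\Sigma$ and $M_1$ be the example just constructed, with geometric generic fiber $F_1$. Let $\cA$ be an ample line bundle on $X_1$, and $\eta$ a line bundle of order $2$ on an elliptic curve $E$. Consider
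\[
X=\PP\bigl(\cO\oplus(\cA\boxtimes\eta)\bigr)\to X_1\times E,
\]
with its disjoint sections $S_0=\PP(\cO)$ and $S_\infty=\PP(\cA\boxtimes\eta)$. The divisor $S_\infty$ is tautological, hence nef, and $K_X+S_0+S_\infty\sim K_{X_1}$. Set
\[
B=S_0-\tfrac12S_\infty-\Sigma,\qquad M=\tfrac32S_\infty+M_1.
\]
Then $K_{X/Z}+B+M\sim_\Q3\ell+e$. By Remark \ref{smooth}, $\bM_Z$ is not b-nef.

On $F$ we have $N=\frac12S_\infty+\Sigma$. For small $\epsilon$, the space of sections of $\lceil(1+\epsilon)N\rceil=S_\infty+2\Sigma$ is
\[
H^0(F_1,2\Sigma)\oplus\bigl(H^0(F_1,\cA+2\Sigma)\otimes H^0(E,\eta)\bigr).
\]
It has dimension $1$, so (i) holds. After the \'etale double cover of $E$ that trivializes $\eta$, the divisor $N$ becomes the pullback of a nef and big divisor on $\PP_{F_1}(\cO\oplus\cA)$. So $N$ is nef and abundant, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
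Fix an embedding $i\colon Z\to\PP^n$, and put $\cH=i^*\cO(1)$. Choose a positive multiple $\cL$ of $D$ such that $H^0(Z,\cL\otimes\cH^{-2})\neq0$.

By Beilinson's theorem \cite{Bei78}, \cite[Theorem 6.1]{EFS03}, every coherent sheaf on $\PP^n$ is the only cohomology, in degree $0$, of a bounded complex whose terms are finite direct sums of the bundles $\Omega^p(p)$. Apply this to $i_*\cL\otimes\cO(-2)$ and twist by $\cO(2)$. We get a complex $C^\bullet$ with cohomology $i_*\cL$, whose terms are sums of the bundles $\Omega^p(p+2)$. By the Koszul complex, each term is a quotient of a sum of copies of $\cO(1)$, and a subbundle of a sum of copies of $\cO(2)$.

Set $\cE'=\operatorname{coker}(C^{-1}\to C^0)$ and $\cQ'=\ker(C^1\to C^2)$. As $C^\bullet$ is bounded and exact in positive degrees, $\cQ'$ is a subbundle of $C^1$. So the sequence $0\to i_*\cL\to\cE'\to\cQ'\to0$ splits locally. It restricts to an exact sequence of vector bundles
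\[
0\to\cL\to\cE\to\cQ\to0
\]
on $Z$. Here $\cE\otimes\cH^{-1}$ is globally generated. The bundle $\cQ$ embeds in a sum of copies of $\cH^2$, hence in a sum of copies of $\cL$. Projecting to suitable $r=\rk\cQ$ summands gives an injective map $\theta\colon\cQ\to\cL^{\oplus r}$.

Apply Lemma \ref{construction}. For $k\gg0$, the divisor
\[
M=(k+r+1)\xi-\det\cE=(k+r+1)(\xi-\cH)+\bigl((k+r+1)\cH-\det\cE\bigr)
\]
is nef. With $B=-k\Sigma$, we have $K_{X/Z}+B+M\sim k\cL$ and $\kappa(N)=0$. By Remark \ref{smooth}, $\bM_Z\sim k\overline\cL$.
\end{proof}

\begin{remark}
Two questions are not settled here. The first is whether (ii) and (iii) can be replaced by the existence of a good minimal model of $(F,B_F^++M_F)$. The second is whether the traces of $\bM_Z$ are always pseudo-effective when $\kappa(N)=0$.
\end{remark}

\end{document}
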